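# A short proof of global stability for the Vlasov–Poisson–Boltzmann system with cutoff soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Xiong and Zhao proved global existence and decay near a Maxwellian for the one-species Vlasov–Poisson–Boltzmann system in $\mathbb R^3$, for all cutoff soft potentials and without a neutrality condition. We give a short proof based on one Lyapunov inequality and Fourier splitting. The only estimate quoted from kinetic theory is the classical unweighted coercivity of the linearized collision operator. The proof also weakens the hypotheses, and removes the losses in the decay rates of the top derivatives and of the microscopic part.

## 1. Introduction

### 1.1 The problem

For $x,\xi\in\mathbb R^3$ we consider
$$\partial_tf+\xi\cdot\nabla_xf+\nabla_x\phi\cdot\nabla_\xi f=Q(f,f),\qquad \Delta_x\phi=\int f\,d\xi-1,\qquad \phi\to0\ \text{ as }|x|\to\infty,$$
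where
$$Q(f,h)=\iint_{\mathbb R^3\times \mathbb S^2}|\xi-\xi_*|^\gamma q_0(\theta)\,(f_*'h'-f_*h)\,d\omega\, d\xi_* .$$
Stars and primes denote evaluation at $\xi_*$, $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$ and $\xi_*'=\xi_*+[(\xi-\xi_*)\cdot\omega]\omega$, and $\theta$ is the angle between $\xi-\xi_*$ and $\omega$. We assume $-3<\gamma<0$ and $0\le q_0\le C|\cos\theta|$, with $q_0$ not zero almost everywhere.

Put
$$M=(2\pi)^{-3/2}e^{-|\xi|^2/2},\quad \mu=M^{1/2},\quad \langle\xi\rangle=(1+|\xi|^2)^{1/2},\quad \nu=\langle\xi\rangle^\gamma,\quad \tau=1+t .$$
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the inner product and norm of $L^2_\xi$, and $|h|_\nu=|\nu^{1/2}h|_2$. The norm of $L^2_{x,\xi}$ or $L^2_x$ is $\|\cdot\|$, and $\partial^\alpha_\beta=\partial_x^\alpha\partial_\xi^\beta$.

With $f=M+\mu u$ and $E=\nabla_x\phi$, the system becomes
$$\mathcal T_Eu=E\cdot\xi\mu+Lu+\Gamma(u,u),\qquad E=\nabla\Delta^{-1}\langle u,\mu\rangle,\qquad u(0)=u_0, \tag{1}$$
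where
$$\mathcal T_E=\partial_t+\xi\cdot\nabla_x+F_E,\qquad F_E=E\cdot(\nabla_\xi-\tfrac12\xi),$$
$$\Gamma(g,h)=\mu^{-1}Q(\mu g,\mu h),\qquad Lh=\Gamma(\mu,h)+\Gamma(h,\mu).$$
Let $P$ be the orthogonal projection of $L^2_\xi$ onto $\operatorname{span}\{\mu,\xi_i\mu,|\xi|^2\mu\}$, and write
$$Pu=\big(a+b\cdot\xi+\Theta(|\xi|^2-3)\big)\mu,\qquad u^\perp=u-Pu.$$
We use the weights
$$w_j(t,\xi)=\nu^{(j-\ell)/2}\exp\big(q\tau^{-\vartheta}\langle\xi\rangle^2\big),\qquad 0\le j\le N .$$

A *solution* on $[0,T]$ is a distributional solution of (1) for which $E$ and all $w_{|\beta|}\partial^\alpha_\beta u$ with $|\alpha|+|\beta|\le N$ are bounded in $L^2$ on $[0,T]$. Then $E\in H^{N+1}$, so $\hat\phi\in L^1$ and $\phi$ vanishes at infinity. Conservation of mass, $\partial_ta+\nabla\cdot b=0$, gives
$$\partial_tE=-\Pi b, \tag{2}$$
where $\Pi$ is the orthogonal projection of $L^2_x$ onto gradient fields.

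### 1.2 Known results

Guo [6] treated hard spheres on the torus, and Duan and Strain [2] obtained the decay rates in $\mathbb R^3$. Duan, Yang and Zhao [3, 4] introduced the time-dependent exponential weight. They covered hard potentials, and $-2\le\gamma<0$ under the neutrality condition $\iint\mu u_0=0$. Xiao, Xiong and Zhao removed that condition for $-1\le\gamma<0$ in [15].

The theorem for the whole range is due to Xiao, Xiong and Zhao [16, Theorem 1.1]. They take $N\ge4$, $0<q\ll1$, $0<\vartheta\le\frac19$, $\frac34<p<1$, $l_2>N+\frac12$ and
$$\ell\ge\max\Big\{\frac{2N-1}{1-p},\ \frac{2(2p-1)l_2}{4p-3}+1,\ l_2+\frac2{|\gamma|}\Big\}.$$
They assume that $f_0\ge0$ and that
$$\epsilon=\sum_{|\alpha|+|\beta|\le N}\|w_{|\beta|}(0)\partial^\alpha_\beta u_0\|^2+\|\nu^{-l_2/2}u_0\|^2_{L^2_\xi L^1_x}$$
is small. They obtain a unique global solution, with $f\ge0$, satisfying the following bounds.

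* For $|\alpha|+|\beta|\le N$, one has $\|w_{|\beta|}\partial^\alpha_\beta u\|^2+\|\partial^\alpha E\|^2\lesssim\epsilon\,\tau^{-|\alpha|-1/2}$, except that when $|\alpha|+|\beta|=N$ and $|\alpha|=N-2,N-1,N$ there is a loss of $\tau^{1/3},\tau^{2/3},\tau$ respectively.
* For $|\alpha|\le N-2$, one has $\|\partial^\alpha u^\perp\|^2\lesssim\epsilon\,\tau^{-|\alpha|-3/2+(1-p)}$. Also $\|\nabla_x^{N-2}\nabla_\xi u^\perp\|^2\lesssim\epsilon\,\tau^{-N+1/2+2(1-p)}$.

(In the energy functional of the arXiv version, the last two exponents are printed with the opposite sign. We quote the stronger, intended bounds from Remark 1.1 there.)

Wu, Zhou and Li [14] later treated all cutoff potentials, uniformly in the Knudsen number, by an $H^2$–$W^{2,\infty}$ method. They assume neutrality, so their result does not contain this theorem. For the soft-potential Boltzmann equation without a field, Lei, Wei, Yang and Zhao [9] recently removed the analogous small loss in the decay of $u^\perp$, using a hierarchy of time-weighted estimates and a dyadic decomposition in velocity. I know of no proof of the theorem of [16] other than the original one.

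### 1.3 The result

**Theorem.** *Let $-3<\gamma<0$, $N\ge4$, $0<q<\frac14$, $0<\vartheta\le\frac19$ and $\ell\ge\max\{N,2/|\gamma|\}$. Suppose that $M+\mu u_0\ge0$ and that*
$$\epsilon_0=\sum_{|\alpha|+|\beta|\le N}\|w_{|\beta|}(0)\partial^\alpha_\beta u_0\|^2+\|u_0\|^2_{L^2_\xi L^1_x}$$
*is sufficiently small. Then (1) has a unique global solution. It satisfies $M+\mu u\ge0$ and*
$$\|w_{|\beta|}\partial^\alpha_\beta u\|^2+\|\partial^\alpha E\|^2\le C\epsilon_0\,(1+t)^{-|\alpha|-1/2},\qquad |\alpha|+|\beta|\le N. \tag{3}$$
*If moreover $\ell>N+\frac12+\max\{1,2/|\gamma|\}$, then*
$$\|\partial^\alpha_\beta u^\perp\|^2\le C\epsilon_0\,(1+t)^{-|\alpha|-3/2},\qquad |\alpha|+|\beta|\le N-1,\quad |\beta|\le N-2. \tag{4}$$

This contains the theorem of [16]. The hypotheses there give $\ell>4(2N-1)>N+\frac32$, $\ell>N+\frac12+2/|\gamma|$ and $\epsilon_0\le\epsilon$. The bounds (3) and (4) are the bounds of [16] with all losses removed. The exponents agree with those of the linearized hard-sphere problem [2, 10]; we do not prove lower bounds.

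### 1.4 What is simpler

The proof in [16] uses weighted decay estimates for the linearized semigroup, Duhamel's formula at each order, and an induction on the number of derivatives. The two top orders are treated separately, with specially chosen rates. A time–velocity splitting for $u^\perp$ is then needed to close the estimates. Three devices replace all of this.

1. **Scaled derivatives.** We use $\sqrt\tau\,\partial_x$ in place of $\partial_x$. Then (3) is a single bound $\mathcal E\lesssim\epsilon_0\tau^{-1/2}$, and every product gains $\tau^{-3/4}$ by scaling.
2. **A smoothed projection.** We make the weighted estimate for $u-(1-\Delta_x)^{-1}Pu$. Its equation loses no derivative, and its linear source is controlled by the dissipation. One calculation therefore covers all $(\alpha,\beta)$.
3. **Fourier splitting.** Every error term is bounded crudely by $C\mathcal E/\tau$. Such a term is absorbed, whatever the size of $C$, outside a ball $|k|^2\le R/\tau$. Inside the ball the basic energy inequality suffices.

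The bound (4) is not needed to close the argument and is deduced at the end. We also give short proofs of the weighted collision estimates and of local existence, for which [16] refers to earlier work.

**Credits.** The weights are those of [4, 16]. The observation that the faster decay of $x$-derivatives pays for the transport commutator is from [16]. Fourier splitting is due to Schonbek [12]. Lemmas 1 and 2 are variants of estimates of Guo [7] and Strain–Guo [13]. The macro–micro energy method follows Guo [5]. Lemma 5 is a compensating-function estimate in the manner of Kawashima [8] and Duan–Strain [2]. The smoothed projection is similar in spirit to the auxiliary operator of Dolbeault, Mouhot and Schmeiser [1].

Unless stated otherwise, the constants $c,C>0$ and those implied by $\lesssim$ and $\sim$ depend only on $\gamma,q_0,N,\ell,q,\vartheta$.

## 2. The collision operator

We use the following classical facts. The measure $d\omega\,d\xi_*d\xi$ and the quantity $|\xi-\xi_*|$ are invariant under $(\xi,\xi_*)\mapsto(\xi',\xi_*')$ and under $(\xi,\xi_*)\mapsto(\xi_*,\xi)$. The operator $L$ is symmetric, $LP=0$ and $P\Gamma(h,h)=0$. Finally [7, 11],
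$$\langle Lh,h\rangle\le-c\,|h^\perp|_\nu^2 . \tag{5}$$

(The validity of (5) does not depend on the nonzero bounded kernel $q_0$. At fixed $\xi+\xi_*$ and $|\xi-\xi_*|$, the Dirichlet form of $L$ is diagonal in spherical harmonics. Its eigenvalues are proportional to $\int q_0\,(1-\mathsf P_n(-\cos2\theta))\,d\omega$, with $\mathsf P_n$ the Legendre polynomials. For $n\ge1$ these lie between two positive constants.)

Call a function *Gaussian* if it is a polynomial times $\mu$. Call a weight $w=\langle\xi\rangle^re^{s\langle\xi\rangle^2}$ *admissible* if $0\le r\le|\gamma|\ell/2$ and $0\le s\le q$. Conservation of energy and $q<\frac14$ give, uniformly for admissible $w$,
$$1\le w\le w'w_*',\qquad w\mu\lesssim m:=e^{-c_0|\xi|^2},\qquad c_0=\tfrac12(\tfrac14-q). \tag{6}$$

For Gaussian $\psi$ put
$$\Gamma_\psi(g,h)=\iint|\xi-\xi_*|^\gamma q_0\,\psi_*\,(g_*'h'-g_*h)\,d\omega\,d\xi_* .$$
Then $\Gamma=\Gamma_\mu$. Taking $z=\xi_*-\xi$ as the variable of integration shows that, for $\partial=\partial_{\xi_i}$,
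$$\partial\Gamma_\psi(g,h)=\Gamma_{\partial\psi}(g,h)+\Gamma_\psi(\partial g,h)+\Gamma_\psi(g,\partial h). \tag{7}$$

**Lemma 1.** *For fixed Gaussian $\psi$ and all admissible $w$,*
$$|\nu^{-1}w\Gamma_\psi(g,h)|_2^2\lesssim|wg|_2^2\,|wh|_2^2+\int_{|z|\le1}|z|^\gamma\,|g(\cdot+z)\,h|_2^2\,dz .$$
*In particular, if one argument is a fixed Gaussian and the other is $h$, the left side is $\lesssim|wh|_2^2$.*

*Proof.* Let $\Phi=|g_*'h'|+|g_*h|$. We have $\int_{|z|>1}|z|^{2\gamma}\psi_*^2\,d\xi_*\lesssim\nu^2$. On $|z|\le1$ the factor $\nu^{-1}w\psi_*$ is bounded and $|z|^\gamma$ is integrable. Cauchy–Schwarz in each region gives
$$|\nu^{-1}w\Gamma_\psi(g,h)|^2\lesssim\iint w^2\Phi^2\,d\omega\,d\xi_*+\iint_{|z|\le1}|z|^\gamma\Phi^2\,d\omega\,d\xi_* .$$
By (6), $w\Phi\le|(wg)_*'(wh)'|+|(wg)_*\,wh|$. Integrate in $\xi$, and change variables $(\xi',\xi_*')\mapsto(\xi,\xi_*)$ in the primed terms. ∎

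Let $0\le n\le N$ be an integer, and let $n\le l\le\ell$ and $0\le s\le q$. The weights $v_j=\nu^{(j-l)/2}e^{s\langle\xi\rangle^2}$, $0\le j\le n$, are admissible. Define
$$\langle g,h\rangle_{n,l,s}=\sum_{|\beta|\le n}\varepsilon^{|\beta|}\big\langle(A+v_{|\beta|}^2)\,\partial_\beta g,\partial_\beta h\big\rangle .$$

**Lemma 2.** *There are $A\ge1$ and $0<\varepsilon\le1$ such that, uniformly in $n,l,s$,*
$$\langle Lh,h\rangle_{n,l,s}\le-c\sum_{|\beta|\le n}|v_{|\beta|}\partial_\beta h|_\nu^2+C|Ph|_2^2 .$$

*Proof.* Write $L=-\bar\nu+K$, where $\bar\nu=\iint|z|^\gamma q_0M_*\,d\omega\,d\xi_*\sim\nu$ and
$$Kh=\iint|z|^\gamma q_0\,\mu_*\,(\mu_*'h'+\mu'h_*'-\mu h_*)\,d\omega\,d\xi_* .$$
Let $w$ be admissible and $H=w|h|$. By (6),
$$|\langle w^2Kh,h\rangle|\lesssim\iiint|z|^\gamma\big(m_*m_*'\,HH'+m_*m'\,HH_*'+m_*m\,HH_*\big)\,d\omega\,d\xi_*d\xi .$$
In each of the three terms, a collision symmetry fixes the product of the $m$'s and exchanges the two factors $H$. The inequality $2xy\le x^2+y^2$ therefore bounds the right side by
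$$\int H^2\Big(\iint|z|^\gamma m_*\,(m_*'+m'+m)\,d\omega\,d\xi_*\Big)d\xi .$$
Since $\xi_*'\cdot\omega=\xi\cdot\omega$ and $\xi'\times\omega=\xi\times\omega$, the inner integral is at most
$$C\nu(\xi)\int_{\mathbb S^2}\big(e^{-c_0|\xi\cdot\omega|^2}+e^{-c_0|\xi\times\omega|^2}\big)d\omega=o(\nu(\xi))\qquad(|\xi|\to\infty).$$
Hence $\langle w^2Lh,h\rangle\le-c|wh|_\nu^2+C|h|_\nu^2$. Adding a large multiple $A$ of (5), we obtain
$$\langle(A+w^2)Lh,h\rangle\le-c|wh|_\nu^2+C|Ph|_2^2. \tag{8}$$

Put $y_j=\sum_{|\beta|=j}|v_j\partial_\beta h|_\nu^2$, and let $|\beta|=j\ge1$. Integration by parts gives $|P\partial_\beta h|_2^2\lesssim y_0$. By (7), Lemma 1 and the inequality $v_j\le\nu^{1/2}v_i$ for $i<j$,
$$|\nu^{-1}v_j[\partial_\beta,L]h|_2^2\lesssim\sum_{|\beta'|<j}|v_j\partial_{\beta'}h|_2^2\le\sum_{i<j}y_i .$$
Apply (8) to $\partial_\beta h$ with $w=v_j$, and use Young's inequality on the commutator:
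$$\sum_{|\beta|=j}\langle(A+v_j^2)\partial_\beta Lh,\partial_\beta h\rangle\le-cy_j+C\sum_{i<j}y_i .$$
Multiply by $\varepsilon^j$, sum over $1\le j\le n$, add (8) with $w=v_0$, and take $\varepsilon$ small. ∎

The constants $A$ and $\varepsilon$ are fixed from now on.

## 3. Scaled norms

Put
$$Z^\alpha_\beta=\varepsilon^{|\beta|/2}\tau^{|\alpha|/2}\partial^\alpha_\beta,\qquad Z^\alpha=Z^\alpha_0,\qquad W_j=(A+w_j^2)^{1/2}\sim w_j .$$
For a positive function $\rho(t,\xi)$ define the time-dependent norms
$$\|h\|_{X,\rho}^2=\sum_{|\alpha|+|\beta|\le N}\|\rho^{1/2}W_{|\beta|}Z^\alpha_\beta h\|^2,\qquad\|h\|_X=\|h\|_{X,1},\qquad\|h\|_Y^2=\sum_{|\alpha|\le N}\|Z^\alpha h\|^2 .$$
The corresponding inner products are $(\cdot,\cdot)_X$ and $(\cdot,\cdot)_Y$. The norm $Y$ is also used for functions of $x$ alone. With
$$\mathcal E(t)=\|u\|_X^2+\|E\|_Y^2,$$
estimate (3) says that $\mathcal E\lesssim\epsilon_0\tau^{-1/2}$. Our assumption on $\ell$ gives
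$$w_0\ge\langle\xi\rangle,\qquad 1\le w_{j+1}=\nu^{1/2}w_j\quad(0\le j<N). \tag{9}$$

Let $V$ be the space of Gaussians whose polynomial has degree at most $3$, and let $P_V$ be the orthogonal projection onto $V$. All the velocity norms we use are equivalent on this finite-dimensional space, uniformly in $t$.

We use the Sobolev product inequality, which also holds for Hilbert-valued functions:
$$\big\|\,|g|\,|h|\,\big\|_{L^2(\mathbb R^d)}\lesssim\|g\|_{H^i}\|h\|_{H^j},\qquad i,j\ge0,\quad i+j>d/2. \tag{10}$$
We apply it on $\mathbb R^3_x$ and on $\mathbb R^6_{x,\xi}$. *If the Sobolev norms are formed with $\sqrt\tau\,\partial_x$ in place of $\partial_x$, then (10) holds with an extra factor $\tau^{-3/4}$.* This follows from the substitution $x=\sqrt\tau\,y$.

**Lemma 3.** *We have $\|Lh\|_X\lesssim\|h\|_X$ and*
$$\|\Gamma(g,h)\|_X\lesssim\tau^{-3/4}\|g\|_X\|h\|_X,\qquad\|P_VF_Eh\|_X+\|F_EP_Vh\|_X\lesssim\tau^{-3/4}\|E\|_Y\|h\|_Y .$$

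*Proof.* The bound on $L$ follows from (7) and Lemma 1.

By (7), $Z^\alpha_\beta\Gamma(g,h)$ is a linear combination of terms $\Gamma_\psi(g_1,h_1)$. Here $g_1=Z^{\alpha_1}_{\beta_1}g$ and $h_1=Z^{\alpha_2}_{\beta_2}h$, with $\alpha_1+\alpha_2=\alpha$ and $\beta_1+\beta_2\le\beta$. Since $w_{|\beta|}\le w_{|\beta_i|}$, Lemma 1 gives
$$\|w_{|\beta|}\Gamma_\psi(g_1,h_1)\|\lesssim\big\|\,|w_{|\beta_1|}g_1|_2\,|w_{|\beta_2|}h_1|_2\,\big\|_{L^2_x}+\sup_z\|g_1(x,\xi+z)h_1(x,\xi)\|_{L^2(\mathbb R^6)} .$$
The two factors together have at least $N\ge4$ derivatives to spare. Apply (10) with $d=3$ to the first term and with $d=6$ to the second.

Finally, $P_VF_Eh$ and $F_EP_Vh$ are finite sums of terms $E_i\langle h,\psi_1\rangle\psi_2$ with $\psi_1,\psi_2$ Gaussian. For the former, integrate by parts in $\xi$. Now apply (10) with $d=3$. ∎

**Lemma 4.** *Suppose that on a bounded time interval $\|E\|_Y$, $\|h\|_X$ and $\|\mathcal T_Eh\|_X$ are bounded and $\|h\|_{X,\langle\xi\rangle^2}$ is square integrable. Then $\|h\|_X^2$ and $\|h\|_Y^2$ are absolutely continuous, and*
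$$\begin{aligned}\frac12\frac d{dt}\|h\|_X^2+c\tau^{-1-\vartheta}\|h\|_{X,\langle\xi\rangle^2}^2\le{}&(\mathcal T_Eh,h)_X+\frac N{2\tau}\|h\|_X^2+C\tau^{-1/2}\|h\|_X\|h\|_{X,\nu}\\&+C\tau^{-3/4}\|E\|_Y\|h\|_{X,\langle\xi\rangle^{3/2}}^2,\end{aligned} \tag{11}$$
$$\frac12\frac d{dt}\|h\|_Y^2\le(\mathcal T_Eh,h)_Y+\frac N{2\tau}\|h\|_Y^2+C\tau^{-3/4}\|E\|_Y\|h\|_X^2. \tag{12}$$

*Proof.* Let $Z=Z^\alpha_\beta$, $W=W_{|\beta|}$ and $H=WZh$. Then
$$(\partial_t+\xi\cdot\nabla_x+E\cdot\nabla_\xi)H=WZ\mathcal T_Eh+\Big(\frac{|\alpha|}{2\tau}+\frac{\partial_tW}W\Big)H-W[Z,\xi\cdot\nabla_x]h+B,$$
where
$$B=(E\cdot\nabla_\xi W)Zh+\tfrac12WZ(E\cdot\xi\,h)-W[Z,E\cdot\nabla_\xi]h .$$
We pair this equation with $H$.

First, $\partial_tW/W\sim-\tau^{-1-\vartheta}\langle\xi\rangle^2$. This gives the second term on the left of (11).

Next,
$$[Z,\xi\cdot\nabla_x]=(\varepsilon/\tau)^{1/2}\sum_i\beta_iZ^{\alpha+e_i}_{\beta-e_i},$$
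and $W\sim\nu^{1/2}W_{|\beta|-1}$ when $\beta\ne0$. This commutator therefore contributes at most $C\tau^{-1/2}\|h\|_X\|h\|_{X,\nu}$.

Finally, $|\nabla_\xi W|\lesssim\langle\xi\rangle W$ and $w_j\le\langle\xi\rangle^{3/2}w_{j+1}$. Hence
$$|B|\lesssim\langle\xi\rangle^{3/2}\sum|Z^{\alpha_1}E|\;w_{|\beta'|}|Z^{\alpha-\alpha_1}_{\beta'}h| ,$$
where the sum is over $\alpha_1\le\alpha$ and $|\beta'|\le|\beta|+1$ with $|\alpha-\alpha_1|+|\beta'|\le N$. The two factors together have at least $N-1$ derivatives to spare. By (10) with $d=3$,
$$\|\langle\xi\rangle^{-3/4}B\|\lesssim\tau^{-3/4}\|E\|_Y\|h\|_{X,\langle\xi\rangle^{3/2}} .$$
This proves (11).

For (12), repeat the calculation with $W=1$ and $\beta=0$. In that case (9) and (10) give $\|B\|\lesssim\tau^{-3/4}\|E\|_Y\|h\|_X$.

To justify the pairing, note that the vector field $(\xi,E)$ is Lipschitz and divergence free. Its flow preserves measure and changes $\langle\xi\rangle$ by a bounded factor. Composing with the flow turns the left side of the equation into a time derivative. Both $\langle\xi\rangle H$ and $\langle\xi\rangle^{-1}$ times the right side belong to $L^2_{t,x,\xi}$. So $\|H\|^2$ is absolutely continuous, with the derivative used above. ∎

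Collisions and the decreasing weight together damp at the rate
$$\sigma(t,\xi)=\nu+\tau^{-1-\vartheta}\langle\xi\rangle^2\ \ge\ \langle\xi\rangle^{-3}+\tau^{-10/9}\langle\xi\rangle^2 .$$
The inequality $x+y\ge x^{1-r}y^r$, with $r=\frac9{10}$ and with $r=\frac35$, gives
$$\sigma\ge\tau^{-1}\langle\xi\rangle^{3/2},\qquad\sigma\ge\tau^{-2/3}. \tag{13}$$
This is the only use of $\vartheta\le\frac19$.

## 4. One Fourier mode

Let $u$ be a solution and put $G=\Gamma(u,u)-F_Eu$, so that $\langle G,\mu\rangle=0$. Hats denote the unitary Fourier transform in $x$. By (9) and Lemma 3, $\partial_tu$ is bounded in $L^2_{x,\xi}$. Thus $\hat u(\cdot,k)$ is absolutely continuous in $L^2_\xi$ for almost every $k$. Let
$$\chi(k)=\frac{|k|^2}{1+|k|^2}.$$

**Lemma 5.** *For almost every $k$,*
$$\partial_t\big(|\hat u|_2^2+|\hat E|^2\big)\le2|\hat G|_2|\hat u|_2. \tag{14}$$
*Moreover, there is a real quadratic form $I=I_k(\hat u)$ such that, uniformly in $k$, $|I|\lesssim|\hat u|_2^2$ and*
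$$\partial_tI+c\chi\big(|P\hat u|_2^2+|\hat E|^2\big)\le C|\hat u^\perp|_\nu^2+C|P_V\hat G|_2|\hat u|_2. \tag{15}$$

*Proof.* We drop the hats. Put $\kappa=|k|$, $\zeta=\xi\cdot k/\kappa$ and $b_\parallel=b\cdot k/\kappa$. Then $E=-ika/\kappa^2$, so $|E|=|a|/\kappa$, and
$$\partial_tu+i\kappa\zeta u+i\kappa^{-1}a\,\zeta\mu=Lu+G. \tag{16}$$
Testing against $\mu$ and $\zeta\mu$ gives
$$\partial_ta=-i\kappa b_\parallel,\qquad\partial_tb_\parallel=-i(\kappa+\kappa^{-1})a-i\kappa\big(2\Theta+\langle u^\perp,\zeta^2\mu\rangle\big)+\langle G,\zeta\mu\rangle. \tag{17}$$
Pair (16) with $u$ and take real parts. By (17) the field term gives $\frac12\partial_t|E|^2$, and (14) follows.

Put $\psi=(1-P)(\zeta Pu)\in V$, which depends only on $b$ and $\Theta$. It vanishes only if $\zeta\,(b\cdot\xi+\Theta(|\xi|^2-3))$ lies in $\operatorname{span}\{1,\xi_i,|\xi|^2\}$, which forces $\Theta=0$ and $b=0$. By rotation invariance, $|\psi|_2^2\sim|b|^2+|\Theta|^2$ uniformly in $k$. Define
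$$I_1=\operatorname{Re}\langle u,i\psi\rangle,\qquad I_2=\operatorname{Re}\big(b_\parallel\,\overline{ia}\big),\qquad U^2=|Pu|_2^2+|E|^2,$$
$$\mathcal R=(1+\kappa)|u^\perp|_\nu U+\kappa|u^\perp|_\nu^2+|P_VG|_2|u|_2 .$$

We have $\partial_tI_1=\operatorname{Re}\langle\partial_tu,i\psi\rangle+\operatorname{Re}\langle u^\perp,i\partial_t\psi\rangle$. Insert (16) in the first term. The contribution of $\zeta Pu$ is $-\kappa|\psi|_2^2$, and the field term is orthogonal to $\psi$. The remaining contributions are $O(\mathcal R)$; for $\langle Lu,\psi\rangle=\langle u^\perp,L\psi\rangle$ use Lemma 1. The second term is also $O(\mathcal R)$, because
$$|\partial_t\psi|_2\lesssim|\partial_tPu|_2\lesssim\kappa|u|_\nu+|E|+|P_VG|_2 .$$
Thus
$$\partial_tI_1\le-c\kappa(|b|^2+|\Theta|^2)+C\mathcal R .$$
By (17),
$$\partial_tI_2\le-\kappa(|a|^2+|E|^2)+\kappa|b|^2+2\kappa|a||\Theta|+C\mathcal R .$$
For a large constant $A_1$ it follows that $\partial_t(A_1I_1+I_2)\le-c\kappa U^2+C\mathcal R$. Take
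$$I=\frac\kappa{1+\kappa^2}(A_1I_1+I_2).$$
Since $\kappa(1+\kappa)/(1+\kappa^2)\le\sqrt{2\chi}$, Young's inequality gives (15). ∎

We also record that
$$|\hat u_0(k)|_2^2+|\hat E(0,k)|^2\lesssim\epsilon_0|k|^{-2}\quad(|k|\le1),\qquad\mathcal E(0)\lesssim\epsilon_0. \tag{18}$$
The first bound follows from $|\hat u_0(k)|_2\lesssim\|u_0\|_{L^2_\xi L^1_x}$ and $|\hat E|=|\hat a|/|k|$. The second follows because $|k|^{-2}$ is integrable near $0$, while $|\hat E|\le|\hat u|_2$ for $|k|\ge1$.

## 5. The a priori estimate

**Proposition 6.** *There are $\delta_0\in(0,1]$ and $C_*$, independent of $T$, with the following property. Let $u$ be a solution on $[0,T]$ with $\|u\|_{X,\langle\xi\rangle^2}\in L^2(0,T)$. If $\mathcal E\le\delta^2\tau^{-1/2}$ on $[0,T]$ for some $\delta\le\delta_0$, then*
$$\mathcal E\le C_*(\epsilon_0+\delta^4)\,\tau^{-1/2}\quad\text{on }[0,T].$$

*Proof.* The hypothesis says that
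$$\tau^{-3/4}\mathcal E^{1/2}\le\delta/\tau. \tag{19}$$
Put $\Lambda(t,k)=\sum_{|\alpha|\le N}\tau^{|\alpha|}k^{2\alpha}$. Then $\|h\|_Y^2=\int\Lambda|\hat h|_2^2\,dk$ and $0\le\partial_t\Lambda\le N\Lambda/\tau$. Define
$$\mathcal D=\int\Lambda\Big(|\hat u^\perp|_\nu^2+\chi\big(|P\hat u|_2^2+|\hat E|^2\big)\Big)dk .$$

**Step 1: the unweighted estimate.** Apply (12) to $u$. The term $(E\cdot\xi\mu,u)_Y=(E,b)_Y$ cancels against the derivative of $\frac12\|E\|_Y^2$, by (2). Using (5), Lemma 3 and (19), we get
$$\frac d{dt}\big(\|u\|_Y^2+\|E\|_Y^2\big)+c\int\Lambda|\hat u^\perp|_\nu^2\,dk\le\frac C\tau\mathcal E .$$
Multiply (15) by $\eta\Lambda$, integrate in $k$, and add. By Lemma 3 and (19), $\|P_VG\|_Y\|u\|_Y\lesssim\mathcal E/\tau$. For a small fixed $\eta>0$, the functional
$$\mathcal H_0=\|u\|_Y^2+\|E\|_Y^2+\eta\int\Lambda I\,dk$$
therefore satisfies
$$\mathcal H_0\sim\|u\|_Y^2+\|E\|_Y^2,\qquad\mathcal H_0'+c\mathcal D\le\frac C\tau\mathcal E. \tag{20}$$

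**Step 2: the weighted estimate.** Let
$$J=(1-\Delta_x)^{-1}P,\qquad g=u-Ju .$$
Since $\|Ju\|_X\lesssim\|Pu\|_Y$, we have
$$\mathcal E\sim\|g\|_X^2+\|Pu\|_Y^2+\|E\|_Y^2. \tag{21}$$
Also $JL=LJ=0$ and $J\Gamma(u,u)=0$. So (1) gives
$$\mathcal T_Eg=Lg+S+[J,F_E]u+\Gamma(u,u),\qquad S=(1-J)(E\cdot\xi\mu)+[J,\xi\cdot\nabla_x]u .$$
In Fourier variables,
$$P\hat g=\chi P\hat u,\qquad\hat S=\chi\,\hat E\cdot\xi\mu+\frac{i\,[P,k\cdot\xi]\hat u}{1+|k|^2}\in V .$$
Hence $|\hat S|_2^2\lesssim\chi\,(|\hat E|^2+|\hat u|_\nu^2)$, and
$$\|Pg\|_Y^2+\|S\|_{X,1/\nu}^2\lesssim\mathcal D .$$

Apply Lemma 2 to each $Z^\alpha g$, with $(n,l,s)=(N-|\alpha|,\ell,q\tau^{-\vartheta})$. With Young's inequality this gives
$$(Lg+S,g)_X\le-c\|g\|_{X,\nu}^2+C\mathcal D .$$
By Lemma 3 and (19),
$$\big([J,F_E]u+\Gamma(u,u),g\big)_X\lesssim\tau^{-3/4}\mathcal E^{3/2}\le\mathcal E/\tau .$$
Insert these bounds in (11), and use Young's inequality on $\tau^{-1/2}\|g\|_X\|g\|_{X,\nu}$. We obtain
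$$\frac d{dt}\|g\|_X^2+c\|g\|_{X,\sigma}^2\le C\mathcal D+\frac C\tau\mathcal E+\frac{C\delta}\tau\|g\|_{X,\langle\xi\rangle^{3/2}}^2 .$$
If $\delta_0$ is small, the first inequality in (13) absorbs the last term.

Set $\mathcal H=\mathcal H_0+\eta_1\|g\|_X^2$, with $\eta_1>0$ small and fixed. By (20), (21) and the second inequality in (13),
$$\mathcal H\sim\mathcal E,\qquad\mathcal H'+c_1\big(\mathcal D+\tau^{-2/3}\|g\|_X^2\big)\le\frac{C_1}\tau\mathcal H. \tag{22}$$

**Step 3: Fourier splitting.** Let $R\ge1$ and $\tau\ge R^3$. Then $\tau^{-2/3}\ge R/\tau$, and $\chi\ge R/(2\tau)$ wherever $|k|^2\ge R/\tau$. By (21), with $C_2$ independent of $R$,
$$\frac R\tau\mathcal H\le C_2\Big(\mathcal D+\tau^{-2/3}\|g\|_X^2+\frac R\tau\mathcal L\Big),\qquad\mathcal L=\int_{|k|^2\le R/\tau}\Lambda\big(|\hat u|_2^2+|\hat E|^2\big)dk .$$
Fix $R$ so that $c_1R/C_2\ge C_1+1$. Then (22) gives
$$(\tau\mathcal H)'\le C\mathcal L\qquad(\tau\ge R^3). \tag{23}$$
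For $\tau\le R^3$, (22) and (18) give directly $\mathcal H\le\tau^{C_1}\mathcal H(0)\lesssim\epsilon_0$.

**Step 4: low frequencies.** Lemma 1 and the embedding $H^2_\xi\subset L^\infty_\xi$ give $|\Gamma(u,u)|_2\lesssim|u|_{H^2_\xi}^2$. With (9), this yields
$$\sup_k|\hat G|_2\lesssim\|G\|_{L^1_xL^2_\xi}\lesssim\|u\|_{L^2_xH^2_\xi}^2+\|E\|\big(\|\nabla_\xi u\|+\|\xi u\|\big)\lesssim\mathcal E\le\delta^2\tau^{-1/2}.$$
By (14), the quantity $(|\hat u|_2^2+|\hat E|^2)^{1/2}$ grows by at most $\int_0^t|\hat G|_2\,ds\lesssim\delta^2\tau^{1/2}$. So (18) gives
$$|\hat u|_2^2+|\hat E|^2\lesssim\epsilon_0|k|^{-2}+\delta^4\tau\qquad(|k|\le1).$$
On the ball $|k|^2\le R/\tau$ we have $\Lambda\lesssim1$. Hence $\mathcal L\lesssim(\epsilon_0+\delta^4)\tau^{-1/2}$ for $\tau\ge R^3$. Integrating (23) gives $\tau\mathcal H\lesssim(\epsilon_0+\delta^4)\tau^{1/2}$, which is the claim. ∎

## 6. Existence, uniqueness and positivity

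**Lemma 7.** *Let data $\bar u$, with field $\bar E=\nabla\Delta^{-1}\langle\bar u,\mu\rangle$, be given at time $t_0\ge0$. Suppose that $\mathcal E(t_0)<\infty$ and $M+\mu\bar u\ge0$. Then there is a solution on $[t_0,t_0+T]$, where $T>0$ depends only on upper bounds for $t_0$ and $\mathcal E(t_0)$. For this solution $M+\mu u\ge0$, $\|u\|_{X,\langle\xi\rangle^2}\in L^2_t$, and $\mathcal E$ is continuous. Solutions are unique.*

*Proof.* In this proof $T\le1$, and constants may depend on the two upper bounds.

*The linear problem.* Let $E\in C_tH^N$, let $\|S\|_X$ be bounded, and let $\lambda\ge0$. The problem $(\mathcal T_E+\lambda)h=S$, $h(t_0)=\bar u$, has a unique solution, given by characteristics. Use (11), the inequality $\langle\xi\rangle^{3/2}\le\eta\langle\xi\rangle^2+C_\eta$, and Gronwall's lemma. They give
$$\|h(t)\|_X^2+c\int_{t_0}^t\|h\|_{X,\langle\xi\rangle^2}^2\,ds\le e^{CT}\Big(\|h(t_0)\|_X^2+\int_{t_0}^t\|S\|_X^2\,ds\Big), \tag{24}$$
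where $C$ depends on $\sup\|E\|_Y$. This is proved first for $E$ mollified in $x$ and for smooth compactly supported $\bar u$ and $S$. The general case follows by approximation and weak limits.

*Iteration.* Starting from $u^0=0$, define
$$E^n(t)=\bar E-\int_{t_0}^t\Pi\langle u^n,\xi\mu\rangle\,ds,$$
$$(\mathcal T_{E^n}+\lambda)u^{n+1}=(\lambda+L)u^n+\Gamma(u^n,u^n)+E^n\cdot\xi\mu,\qquad u^{n+1}(t_0)=\bar u .$$
For $f^n=M+\mu u^n$ this reads
$$(\partial_t+\xi\cdot\nabla_x+E^n\cdot\nabla_\xi+\lambda)f^{n+1}=\lambda f^n+Q(f^n,f^n).$$

Suppose that $\|u^n\|_X^2\le2\mathcal E(t_0)+1$ and $f^n\ge0$. Then $\|E^n\|_Y\le C$. Since $H^4(\mathbb R^6)\subset L^\infty$, also $f^n\le C\mu$. So $\iint|z|^\gamma q_0f^n_*\,d\omega\,d\xi_*$ is bounded by a constant independent of $n$, and we take this constant as $\lambda$. Then $\lambda f^n+Q(f^n,f^n)\ge0$, and hence $f^{n+1}\ge0$. By Lemma 3 and (24), $\|u^{n+1}\|_X^2\le2\mathcal E(t_0)+1$ if $T$ is small. Both properties therefore hold for all $n$.

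*Convergence.* Let $h^n=u^n-u^{n-1}$ and $D^n=E^n-E^{n-1}$. Then
$$(\mathcal T_{E^n}+\lambda)h^{n+1}=(\lambda+L)h^n+\Gamma(h^n,u^n)+\Gamma(u^{n-1},h^n)+D^n\cdot\xi\mu-F_{D^n}u^n .$$
Use the weight $\tilde w=\exp(q\tau^{-\vartheta}\langle\xi\rangle^2)$, which satisfies $\langle\xi\rangle\tilde w\le w_0$ and $\tilde w\le w_1$. By Lemma 1 and (10), $\tilde w$ times the right side has $L^2$ norm at most $C(\|\tilde wh^n\|+\|D^n\|)$. Also $\|D^n(t)\|\le\int_{t_0}^t\|h^n\|\,ds$.

The zeroth-order coefficient of $\tilde w\,\mathcal T_{E^n}\tilde w^{-1}$ is
$$q\vartheta\tau^{-1-\vartheta}\langle\xi\rangle^2-(2q\tau^{-\vartheta}+\tfrac12)E^n\cdot\xi\ \ge\ -C .$$
Integration along characteristics therefore gives
$$\sup_t\|\tilde wh^{n+1}\|\le CT\sup_t\|\tilde wh^n\| .$$

For small $T$ the iterates converge. The limit inherits nonnegativity of $f$ and the bounds from (24). It satisfies (2) and the first equation of (1). The latter implies $\partial_ta+\nabla\cdot b=0$, so $E$ remains a gradient with $\nabla\cdot E=a$. Thus the limit is a solution. Lemma 4 and (2) show that $\mathcal E$ is continuous.

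The same difference estimate applies to any two solutions, on successive short intervals, and proves uniqueness. ∎

**Proof of global existence and (3).** We may assume $\epsilon_0>0$. Enlarge $C_*$ so that $\mathcal E(0)\le C_*\epsilon_0$, and put $\delta^2=4C_*\epsilon_0$. For small $\epsilon_0$ we have $\delta\le\delta_0$ and $C_*\delta^2\le\frac14$.

As long as $\tau^{1/2}\mathcal E\le\delta^2$, Proposition 6 gives $\tau^{1/2}\mathcal E\le\delta^2/2$. By continuity, this bound holds on the whole interval of existence. By Lemma 7, that interval is $[0,\infty)$, the solution is unique, and $f\ge0$. ∎

## 7. The microscopic part

It remains to prove (4). Put
$$l=\ell-\max\{1,2/|\gamma|\}>N+\tfrac12 .$$
Fix $\alpha$ and $n$ with $|\alpha|+n\le N-1$ and $n\le N-2$. Then
$$\lambda:=l-n>\max\{2,|\alpha|+\tfrac32\}. \tag{25}$$
Write $|\cdot|_{n,l}$ for the norm of $\langle\cdot,\cdot\rangle_{n,l,0}$, and similarly $|\cdot|_{n,n}$. By (7) and Lemma 1, $L$ is bounded in both norms.

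We first show that the spatially homogeneous semigroup decays:
$$|e^{tL}h_0|_{n,n}\lesssim\tau^{-\lambda/2}|h_0|_{n,l}\qquad\text{if }Ph_0=0. \tag{26}$$
Let $h=e^{tL}h_0$, so that $Ph=0$. By Lemma 2, $|h|_{n,l}$ is nonincreasing, and $y=|h|_{n,n}^2$ satisfies
$$y'\le-c\sum_{|\beta|\le n}\int\nu\cdot\nu^{|\beta|-n}|\partial_\beta h|^2\,d\xi .$$
For every $r>0$ we have $\nu\ge r-r^{1+\lambda}\nu^{-\lambda}$, as one sees by considering $\nu\ge r$ and $\nu<r$. Hence
$$y'+cry\le Cr^{1+\lambda}|h_0|_{n,l}^2 .$$
Choosing $cr=(\lambda+1)/\tau$ gives $(\tau^{\lambda+1}y)'\lesssim|h_0|_{n,l}^2$, which proves (26).

Now apply $1-P$ to (1):
$$\partial_tu^\perp=Lu^\perp+\Sigma,\qquad\Sigma=(1-P)\big(-\xi\cdot\nabla_xu-F_Eu+\Gamma(u,u)\big).$$
Our choice of $l$ gives $\langle\xi\rangle\nu^{(j-l)/2}\le w_j$ and $\nu^{(j-l)/2}\le w_{j+1}$. So (10), Lemma 3 and (3) imply
$$\tau^{|\alpha|/2}\big\|\,|\partial^\alpha\Sigma|_{n,l}\,\big\|_{L^2_x}\lesssim\tau^{-1/2}\mathcal E^{1/2}+\tau^{-3/4}\mathcal E\lesssim\epsilon_0^{1/2}\tau^{-3/4}.$$
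Duhamel's formula, (26) and (25) then give
$$\begin{aligned}\big\|\,|\partial^\alpha u^\perp(t)|_{n,n}\,\big\|_{L^2_x}&\lesssim\epsilon_0^{1/2}\Big(\tau^{-\lambda/2}+\int_0^t(1+t-s)^{-\lambda/2}(1+s)^{-\frac{|\alpha|}2-\frac34}\,ds\Big)\\&\lesssim\epsilon_0^{1/2}\,\tau^{-\frac{|\alpha|}2-\frac34}.\end{aligned}$$
Taking $n=|\beta|$ proves (4) and completes the proof of the theorem. ∎
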